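\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bfK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\tl}{\mathrm{tl}}

\title[Essential norms of two-weight Riesz transforms]
{A short proof of the essential norm estimate for\\
two-weight fractional Riesz transforms on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
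Li, Shen, Wen, Wick and Wu estimated the essential norm of the two-weight
fractional Riesz vector when one measure lives on a compact regular
$C^{1,\mathrm{Dini}}$ curve, and proved that its smooth truncations converge
weakly, and in norm when the limit is compact. We give a short proof of their
theorem in full, starting from the same boundedness theorem. Weak convergence
holds because the truncated forms are eventually constant on a dense set of
pairs. The remaining assertions follow from two inequalities for the
truncations, one of which gives a rate of convergence. Common atoms need no
separate treatment, and the argument is the same whichever measure lies on
the curve.
\end{abstract}
\maketitle

\section{Introduction}

A two-weight $T1$ theorem describes the boundedness of a singular integral
from $L^2(\sigma)$ to $L^2(\omega)$ through Muckenhoupt and testing conditions
on cubes. For the Hilbert transform such a theorem is due to Lacey, Sawyer,
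Shen and Uriarte-Tuero \cite{HilbertI} and Lacey \cite{HilbertII}, and to
Hyt\"onen \cite{Hytonen} when the measures share atoms. In $\R^n$, for
$0\leq\alpha<n$ and $d=n-\alpha$, consider the fractional Riesz kernel
$$
 \bfK(x,y)=c_{\alpha,n}\frac{y-x}{|y-x|^{d+1}}\quad(x\ne y),
 \qquad \bfK(x,x)=0,
$$
where $c_{\alpha,n}>0$. Sawyer, Shen and Uriarte-Tuero \cite{SSU} proved the
$T1$ theorem for this kernel when one measure is carried by a $C^{1,\delta}$
curve. Li, Shen, Sawyer and Wick \cite{LSSW} weakened the regularity to
$C^{1,\mathrm{Dini}}$.

Taking the last result as their starting point, Li, Shen, Wen, Wick and Wu
\cite[Theorem~1.1]{LSWWW} constructed the operator as a limit of truncations,
estimated its essential norm from both sides, and characterized its
compactness. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{Compactness and truncations in earlier work}

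Two-weight compactness for the Cauchy transform was studied by Lacey, Sawyer,
Shen, Uriarte-Tuero and Wick \cite{Cauchy}. Two other papers bear on our
method. Mattila and Verdera \cite{MV} showed, for a single measure, that the
truncations of an $L^2$-bounded antisymmetric singular integral converge
weakly. Liaw and Treil \cite[Section~2]{LT} showed, for two measures, that
smooth cutoffs are uniformly bounded Schur multipliers, by writing them as
averages of characters. We use both ideas and prove the versions we need.

The proof in \cite{LSWWW} studies a weak limit point $T$ of the truncations.
Uniqueness is obtained by representing the difference of two limit points as a
multiplication operator. Compactness of commutators, a partition of unity and
the removal of an atom from shrinking cubes then give an exact local formula
for the essential norm. Norm convergence requires a further step, in which
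compact approximants are corrected on the atomic diagonal, and a duality
argument moves the curve hypothesis from $\sigma$ to $\omega$. All of these
steps can be omitted if one estimates the truncations directly. In particular,
we neither use nor reprove the exact formula \cite[Theorem~4.3]{LSWWW}.

\subsection{The main theorem}

Let $\eta_0\in C^\infty([0,\infty))$ take values in $[0,1]$, vanish on
$[0,1/2]$ and equal one on $[1,\infty)$. For $0<\varepsilon<R$, put
$\chi_{\varepsilon,R}(z)=\eta_0(|z|/\varepsilon)\eta_0(R/|z|)$, with
$\chi_{\varepsilon,R}(0)=0$, and
$$
 T_{\varepsilon,R,\mu}f(x)
 =\int\chi_{\varepsilon,R}(x-y)\bfK(x,y)f(y)\,d\mu(y).
$$
We abbreviate $T_{\varepsilon,R}=T_{\varepsilon,R,\sigma}$. All measures are
locally finite positive Borel measures on $\R^n$. Unless stated otherwise,
operators act from $L^2(\sigma)$ to $L^2(\omega;\C^n)$, and $\|\cdot\|_{\ess}$
is the distance to the compact operators.

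The quantity $\Theta(\mu,\nu)$, defined in Section~\ref{sec:definitions},
combines four Muckenhoupt constants and two testing constants. With $D$ ranging
over half-open axis-parallel cubes, of side length $\ell(D)$, set
$$
 \mathfrak V(r)=\sup_{\ell(D)\leq r}\Theta(\one_D\sigma,\one_D\omega),
 \qquad \mathfrak V_0=\lim_{r\to0^+}\mathfrak V(r).
$$

\begin{theorem}[{\cite[Theorem~1.1]{LSWWW}}]\label{thm:main}
Let $0\leq\alpha<n$, and let $\Gamma$ be a compact regular
$C^{1,\mathrm{Dini}}$ curve. Assume that $\sigma$ or $\omega$ is supported on
$\Gamma$ and that $\Theta(\sigma,\omega)<\infty$. The measures may share
atoms. Then the following hold, with $\varepsilon\to0^+$ and $R\to\infty$
independently.
\begin{enumerate}
\item The operators $T_{\varepsilon,R}$ have a unique bounded limit $T$ in the
weak operator topology.
\item We have $\|T\|_{\ess}\approx\mathfrak V_0$, with constants depending
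only on $n,\alpha,\eta_0$ and the geometric parameters of $\Gamma$ that enter
the boundedness theorem.
\item The operator $T$ is compact exactly when $\mathfrak V_0=0$, and then
$\|T_{\varepsilon,R}-T\|\to0$.
\end{enumerate}
\end{theorem}

We deduce this from a statement in which no curve appears. Write
$$
 \mathfrak N_s(\mu,\nu)=\sup_{0<\varepsilon<R}
 \|T_{\varepsilon,R,\mu}\|_{L^2(\mu)\to L^2(\nu;\C^n)},
$$
and define
\begin{align*}
 N(r)&=\sup_{\ell(D)\leq r}\mathfrak N_s(\one_D\sigma,\one_D\omega)
 =\sup_{\ell(D)\leq r}\ \sup_{0<\varepsilon<R}
   \|\one_DT_{\varepsilon,R}\one_D\|,
 \qquad N_0=\lim_{r\to0^+}N(r),\\
 H(r)&=\bigg(\iint_{|x-y|\geq r}|\bfK(x,y)|^2\,
   d\sigma(y)\,d\omega(x)\bigg)^{1/2}.
\end{align*}
Both $\mathfrak V$ and $N$ are nondecreasing, so their limits at zero exist.

\begin{theorem}\label{thm:general}
Assume that $\mathfrak N_s(\sigma,\omega)<\infty$ and that $H(r)<\infty$ for
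every $r>0$. Then $T_{\varepsilon,R}$ converges in the weak operator topology
to a bounded operator $T$ as $\varepsilon\to0^+$ and $R\to\infty$. Moreover,
\begin{equation}\label{eq:rate}
 \|T-T_{\varepsilon,R}\|\leq2\cdot3^{n/2}N(3\varepsilon)+H(R)
 \qquad(0<\varepsilon<R),
\end{equation}
and, with $C_\eta$ depending only on $n$ and $\eta_0$,
\begin{equation}\label{eq:essential}
 C_\eta^{-1}N_0\leq\|T\|_{\ess}\leq2\cdot3^{n/2}N_0.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:general} uses only basic measure theory, Hilbert
space theory and Fourier inversion. The boundedness theorem serves to replace
$\mathfrak N_s$ by $\Theta$, exactly as it does in \cite{LSWWW}. That input
cannot be dispensed with, since part (1) of Theorem~\ref{thm:main} already
asserts that the finiteness of $\Theta$ produces a bounded operator.

\subsection*{Outline of the proof}

Suppose that $f\,d\sigma$ and $g\,d\omega$ have simple densities with respect
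to $\sigma+\omega$, built on one family of disjoint compact sets. In the
truncated form of $(f,g)$, antisymmetry cancels the diagonal blocks, and the
cutoff is eventually one on the others. Such pairs are dense, which gives weak
convergence.

Two truncations with the same outer radius and inner radii at most
$\varepsilon$ differ by a kernel supported in $|x-y|\leq\varepsilon$. Their
difference is therefore controlled by cubes of side $3\varepsilon$. This
proves \eqref{eq:rate}, which contains both the upper bound for the essential
norm and the norm convergence.

For the lower bound, we apply the cutoff to $T-F$, where $F$ has finite rank.
This costs a factor $C_\eta$. On a small cube, the cutoff of $F$ involves its
square-integrable kernel only on a thin strip $0<|x-y|\leq\sqrt n\,r$. These
strips decrease to the empty set, so this term tends to zero whatever atoms
the measures have.

Several of the individual devices also occur in \cite{LSWWW}: densities with
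respect to $\sigma+\omega$ together with antisymmetry in Proposition~3.1, the
Fourier representation of the cutoff in Lemma~3.2, the finiteness of $H$ in
Lemma~4.1, the standard decomposition into neighboring cubes in Lemma~4.2, and
the punctured strip in Lemma~5.2. The simplification lies in applying them to
the dense set of pairs, to differences of truncations, and to $T-F$. No result
of \cite{LSWWW} is assumed.

Section~\ref{sec:definitions} checks that the hypotheses of
Theorem~\ref{thm:main} imply those of Theorem~\ref{thm:general}.
Sections~\ref{sec:weak} and~\ref{sec:local} carry out the three steps above,
and Section~\ref{sec:conclusion} deduces the theorems.

\section{The six constants and the boundedness theorem}\label{sec:definitions}

By a compact regular $C^{1,\mathrm{Dini}}$ curve we mean the image of an
injective unit-speed $C^1$ map $\Phi$ from a compact interval or a circle into
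$\R^n$, such that the modulus of continuity $\vartheta$ of $\Phi'$ satisfies
$\int_0^1\vartheta(t)\,dt/t<\infty$.

\subsection{Muckenhoupt and testing constants}

In this subsection $Q$ ranges over all cubes $c_Q+\ell(Q)U[-1/2,1/2)^n$ with
$U$ orthogonal. For a pair $(\mu,\nu)$, let $\mathfrak P$ be its set of common
atoms, and put
$\mu(Q,\mathfrak P)=\mu(Q)-\sup_{p\in Q\cap\mathfrak P}\mu(\{p\})$.
With the conventions $\sup\varnothing=0$ and $0\cdot\infty=0$, define
\begin{gather*}
 \mathcal A_2^\alpha(\mu,\nu)
 =\sup_Q\nu(Q)\int_{Q^c}\frac{d\mu(y)}{(\ell(Q)+|y-c_Q|)^{2d}},
 \qquad
 A_2^\alpha(\mu,\nu)
 =\sup_Q\frac{\mu(Q,\mathfrak P)\nu(Q)}{\ell(Q)^{2d}},\\
 \mathfrak T(\mu,\nu)
 =\sup_{Q:\,\mu(Q)>0}\ \sup_{0<\varepsilon<R}
 \bigg(\frac1{\mu(Q)}\int_Q|T_{\varepsilon,R,\mu}\one_Q|^2\,d\nu\bigg)^{1/2}.
\end{gather*}
The three dual constants are obtained by exchanging $\mu$ and $\nu$. For the
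testing constant this agrees with transposing the kernel, because $\bfK$ is
real and antisymmetric. Set
\begin{align*}
 \mathfrak M_2^\alpha(\mu,\nu)
 &=\mathcal A_2^\alpha(\mu,\nu)+\mathcal A_2^\alpha(\nu,\mu)
   +A_2^\alpha(\mu,\nu)+A_2^\alpha(\nu,\mu),\\
 \Theta(\mu,\nu)
 &=\sqrt{\mathfrak M_2^\alpha(\mu,\nu)}
   +\mathfrak T(\mu,\nu)+\mathfrak T(\nu,\mu).
\end{align*}
In $\Theta(\one_D\sigma,\one_D\omega)$, every one of these objects, including
$\mathfrak P$, refers to the restricted pair.

\subsection{The boundedness theorem}

The results of \cite{SSU,LSSW} also involve tangent-line truncations. These
keep the radial factor $t^{-d}$ of the kernel for
$t=|x-y|\in[\varepsilon,R]$. They replace it by its tangent line at
$\varepsilon$ for $0<t<\varepsilon$, and by the positive part of its tangent
line at $R$ for $t>R$. The kernel remains zero on the diagonal. Let
$\mathfrak N_{\tl}$ and $\Theta_{\tl}$ be the resulting versions of
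$\mathfrak N_s$ and $\Theta$. We quote three facts about a pair $(\mu,\nu)$,
which may have common atoms.
\begin{enumerate}
\item[(a)] \cite[Theorem~1.3]{LSSW}. If $\mu$ or $\nu$ is supported on
$\Gamma$, then $\mathfrak N_{\tl}\leq C\Theta_{\tl}$.
\item[(b)] \cite[Lemma~3.3]{LSSW}. The smooth and tangent-line truncations
with the same radii differ by an operator from $L^2(\mu)$ to $L^2(\nu;\C^n)$
of norm at most $C\sqrt{\mathfrak M_2^\alpha}$.
\item[(c)] \cite[Theorem~5(2)]{SSU}. The quantity $\Theta$, computed over
axis-parallel cubes only, is at most $C\mathfrak N_s$.
\end{enumerate}
The constants depend only on $n,\alpha,\eta_0$ and, in (a), on the geometric
parameters of a fixed finite cover of $\Gamma$ by graphs.

\begin{proposition}\label{prop:bounded}
There is a constant $C_\Gamma$, depending only on these data, such that
$$
 C_\Gamma^{-1}\Theta(\mu,\nu)\leq\mathfrak N_s(\mu,\nu)
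 \leq C_\Gamma\Theta(\mu,\nu)
$$
whenever $\mu$ or $\nu$ is supported on $\Gamma$.
\end{proposition}

\begin{proof}
Applying (b) to $(\mu,\nu)$ and to $(\nu,\mu)$ gives
$\Theta_{\tl}\lesssim\Theta$. By (b) and (a), it follows that
$\mathfrak N_s\leq\mathfrak N_{\tl}+C\sqrt{\mathfrak M_2^\alpha}
\lesssim\Theta$. The cutoff is radial, so $\mathfrak N_s$ does not change when
one orthogonal map is applied to both measures. Hence (c) bounds each of the
six constants uniformly in the orientation of the cubes, and
$\Theta\lesssim\mathfrak N_s$.
\end{proof}

\subsection{The kernel away from the diagonal}

\begin{lemma}\label{lem:tail}
If $\sigma$ or $\omega$ has compact support and
$\mathfrak M_2^\alpha(\sigma,\omega)<\infty$, then $H(r)<\infty$ for every
$r>0$.
\end{lemma}

\begin{proof}
The statement is symmetric in the measures, so assume that
$\supp\sigma\subset B(0,\ell/4)$, and let $Q=[-\ell/2,\ell/2)^n$. If
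$x\notin Q$ and $y\in\supp\sigma$, then $|x|\geq\ell/2$ and
$|x-y|\geq|x|/2\geq(\ell+|x|)/6$. Integrating separately over $x\in Q$ and
$x\notin Q$, we find
\[
 H(r)^2\leq c_{\alpha,n}^2\bigl(r^{-2d}\sigma(Q)\omega(Q)
 +6^{2d}\mathcal A_2^\alpha(\omega,\sigma)\bigr)<\infty.\qedhere
\]
\end{proof}

\section{The weak limit}\label{sec:weak}

\begin{proposition}\label{prop:weak}
If $\mathfrak N_s(\sigma,\omega)<\infty$, then $T_{\varepsilon,R}$ converges
in the weak operator topology to a bounded operator $T$ as
$\varepsilon\to0^+$ and $R\to\infty$ independently.
\end{proposition}

\begin{proof}
For scalar functions $f\in L^2(\sigma)$ and $g\in L^2(\omega)$, let
$$
 B_{\varepsilon,R}(f,g)=\int(T_{\varepsilon,R}f)\,g\,d\omega\in\C^n.
$$
These bilinear maps have norm at most $\mathfrak N_s(\sigma,\omega)$. If they
converge on a dense subset of $L^2(\sigma)\times L^2(\omega)$, then they
converge everywhere, and the components of the limit are bounded bilinear
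forms that define $T$.

Let $\lambda=\sigma+\omega$, and write $d\sigma=a\,d\lambda$ and
$d\omega=b\,d\lambda$ with Borel densities $0\leq a,b\leq1$. Call
$(f,g)\in L^2(\sigma)\times L^2(\omega)$ \emph{elementary} if
\begin{equation}\label{eq:elementary}
 af=\sum_{i=1}^mu_i\one_{E_i},\qquad bg=\sum_{i=1}^mv_i\one_{E_i}
\end{equation}
for some $u_i,v_i\in\C$ and pairwise disjoint compact sets $E_i$. For such a
pair,
$$
 B_{\varepsilon,R}(f,g)=\sum_{i,j}u_iv_j\int_{E_j}\int_{E_i}
 \chi_{\varepsilon,R}(x-y)\bfK(x,y)\,d\lambda(y)\,d\lambda(x).
$$
The integrand is bounded and antisymmetric, so the terms with $i=j$ vanish by
Fubini's theorem. A term with $i\ne j$ is independent of the radii once
$\varepsilon<\dist(E_i,E_j)$ and $R>\diam(E_i\cup E_j)$. Thus
$B_{\varepsilon,R}(f,g)$ is eventually constant.

It remains to see that elementary pairs are dense. Given $(f,g)$, choose Borel
simple functions $s_k\to af$ and $t_k\to bg$ pointwise, each of bounded
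support, with $|s_k|\leq a|f|$ and $|t_k|\leq b|g|$. With $0/0=0$, dominated
convergence gives $s_k/a\to f$ in $L^2(\sigma)$ and $t_k/b\to g$ in
$L^2(\omega)$. Using the joint level sets of $s_k$ and $t_k$, we may therefore
assume that \eqref{eq:elementary} holds with disjoint bounded Borel sets
$E_i$. By inner regularity, each $E_i$ is, up to a $\lambda$-null set, an
increasing union of compact subsets $E_{i,k}$. Multiplying $f$ and $g$ by the
indicator of $\bigcup_iE_{i,k}$ produces elementary pairs, and these tend to
$(f,g)$ by dominated convergence.
\end{proof}

\section{Two estimates for the truncations}\label{sec:local}

Assume the hypotheses of Theorem~\ref{thm:general}, and let $T$ be the limit
in Proposition~\ref{prop:weak}. Recall that a kernel in
$L^2(\omega\times\sigma;\C^n)$ defines a Hilbert--Schmidt operator, whose
operator norm is at most the $L^2$ norm of the kernel. In particular,
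$T_{\varepsilon,R}$ is Hilbert--Schmidt, since its kernel has $L^2$ norm at
most $H(\varepsilon/2)$.

Let $\varphi(z)=1-\eta_0(|z|)$ and $\psi(z)=\eta_0(1/|z|)$, with $\psi(0)=1$.
These functions lie in $C_c^\infty(\R^n)$ and take values in $[0,1]$. Since
$\varphi(z)=0$ for $|z|\geq1$ and $\psi(z)=1$ for $|z|\leq1$,
\begin{equation}\label{eq:cutoff}
 \chi_{\varepsilon,R}(z)=\bigl(1-\varphi(z/\varepsilon)\bigr)\psi(z/R)
 =\psi(z/R)-\varphi(z/\varepsilon).
\end{equation}
We use the Fourier transform
$\widehat h(\xi)=\int h(z)e^{-2\pi i\xi\cdot z}\,dz$. Dilating $h$ preserves
$\|\widehat h\|_1$, so
\begin{equation}\label{eq:wiener}
 \|\widehat{\chi_{\varepsilon,R}}\|_1
 \leq\|\widehat\varphi\|_1+\|\widehat\psi\|_1=:C_\eta.
\end{equation}

\begin{lemma}\label{lem:upper}
For $0<\varepsilon<R$, we have
$\|T-T_{\varepsilon,R}\|\leq2\cdot3^{n/2}N(3\varepsilon)+H(R)$.
\end{lemma}

\begin{proof}
Let $0<\delta<\varepsilon$ and $\rho>R$, and write
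$$
 T_{\delta,\rho}-T_{\varepsilon,R}=(T_{\delta,\rho}-T_{\delta,R})+S,
 \qquad S=T_{\delta,R}-T_{\varepsilon,R}.
$$
By \eqref{eq:cutoff}, the kernel of the first term is dominated by
$|\bfK|\one_{\{|x-y|\geq R\}}$, so that term has norm at most $H(R)$. Also by
\eqref{eq:cutoff}, the kernel of $S$ vanishes for $|x-y|\geq\varepsilon$.

Tile $\R^n$ by the cubes $Q=\varepsilon(m+[0,1)^n)$, $m\in\mathbb Z^n$, and
let $3Q$ be the concentric triple of $Q$. On $Q$ we have $Sf=S(\one_{3Q}f)$.
Since $S$ is a difference of two truncations,
$\|\one_{3Q}S\one_{3Q}\|\leq2N(3\varepsilon)$. Each point lies in $3^n$ of the
triples, and hence
$$
 \|Sf\|^2=\sum_Q\|\one_QS(\one_{3Q}f)\|^2
 \leq4N(3\varepsilon)^2\sum_Q\|\one_{3Q}f\|^2
 =4\cdot3^nN(3\varepsilon)^2\|f\|^2.
$$
Thus $\|T_{\delta,\rho}-T_{\varepsilon,R}\|
\leq2\cdot3^{n/2}N(3\varepsilon)+H(R)$. This bound passes to the weak limit as
$\delta\to0^+$ and $\rho\to\infty$.
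\end{proof}

\begin{lemma}\label{lem:lower}
Let $F$ be an operator with kernel $k\in L^2(\omega\times\sigma;\C^n)$. For
every $r>0$,
\begin{equation}\label{eq:lower}
 N(r)\leq C_\eta\|T-F\|
 +\bigg(\iint_{0<|x-y|\leq\sqrt n\,r}|k(x,y)|^2\,
   d\sigma(y)\,d\omega(x)\bigg)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<R$, write $\chi=\chi_{\varepsilon,R}$, and let $F_\chi$ be
the operator with kernel $\chi(x-y)k(x,y)$. For all large integers $j$ we have
$\chi\,\chi_{1/j,j}=\chi$. The kernel of $T_{\varepsilon,R}-F_\chi$ is then
$\chi(x-y)$ times the square-integrable kernel of $T_{1/j,j}-F$. With
$e_\xi(x)=e^{-2\pi i\xi\cdot x}$, Fourier inversion reads
$\chi(x-y)=\int\widehat\chi(\xi)e_\xi(y)\overline{e_\xi(x)}\,d\xi$. For
$f\in L^2(\sigma)$ and $g\in L^2(\omega;\C^n)$, Fubini's theorem therefore
gives
$$
 \langle(T_{\varepsilon,R}-F_\chi)f,g\rangle
 =\int_{\R^n}\widehat\chi(\xi)\,
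 \bigl\langle(T_{1/j,j}-F)(e_\xi f),e_\xi g\bigr\rangle\,d\xi.
$$
The inner products on the right are bounded uniformly in $j$ and $\xi$. By
Proposition~\ref{prop:weak} and dominated convergence, the identity remains
true with $T$ in place of $T_{1/j,j}$. Since $|e_\xi|=1$, we conclude from
\eqref{eq:wiener} that $\|T_{\varepsilon,R}-F_\chi\|\leq C_\eta\|T-F\|$.
Consequently, for every cube $D$ with $\ell(D)\leq r$,
$$
 \|\one_DT_{\varepsilon,R}\one_D\|
 \leq C_\eta\|T-F\|+\|\one_DF_\chi\one_D\|.
$$
Because $0\leq\chi\leq1$ and $\chi(0)=0$, the kernel of $\one_DF_\chi\one_D$
is dominated by $|k|\one_{\{0<|x-y|\leq\sqrt n\,r\}}$. Taking the supremum
over $D$, $\varepsilon$ and $R$ proves \eqref{eq:lower}.
\end{proof}

\section{The essential norm and the compact case}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:weak} gives the limit, and Lemma~\ref{lem:upper} is
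\eqref{eq:rate}. Each $T_{\varepsilon,R}$ is compact, and $H(R)\to0$ as
$R\to\infty$ by dominated convergence. Letting $\varepsilon\to0^+$ and
$R\to\infty$ in \eqref{eq:rate} thus gives
$\|T\|_{\ess}\leq2\cdot3^{n/2}N_0$.

Every finite-rank operator $F$ has a square-integrable kernel. As $r\to0^+$,
the domains of integration in \eqref{eq:lower} decrease to the empty set, so
$N_0\leq C_\eta\|T-F\|$. Finite-rank operators are norm dense in the compact
operators between Hilbert spaces. Taking the infimum over $F$ gives
$N_0\leq C_\eta\|T\|_{\ess}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whichever measure is supported on $\Gamma$, Proposition~\ref{prop:bounded} and
Lemma~\ref{lem:tail} show that Theorem~\ref{thm:general} applies. This proves
(1). In each pair $(\one_D\sigma,\one_D\omega)$ one measure is still supported
on $\Gamma$, so Proposition~\ref{prop:bounded} also gives
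$$
 C_\Gamma^{-1}\mathfrak V(r)\leq N(r)\leq C_\Gamma\mathfrak V(r)
 \qquad(r>0).
$$
Substituting into \eqref{eq:essential} and \eqref{eq:rate}, we obtain
\begin{gather*}
 (C_\eta C_\Gamma)^{-1}\mathfrak V_0\leq\|T\|_{\ess}
 \leq2\cdot3^{n/2}C_\Gamma\mathfrak V_0,\\
 \|T-T_{\varepsilon,R}\|
 \leq2\cdot3^{n/2}C_\Gamma\mathfrak V(3\varepsilon)+H(R).
\end{gather*}
The first line proves (2) and shows that $T$ is compact exactly when
$\mathfrak V_0=0$. In that case the right side of the second line tends to
zero as $\varepsilon\to0^+$ and $R\to\infty$ independently, which proves (3).
\end{proof}

\end{document}
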